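\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ga}{\Gamma}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ASL}{\operatorname{ASL}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Exceptions to the generalized Littlewood conjecture]{A short proof of the dimension bound for exceptions to the generalized Littlewood conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shapira proved that the grids in $\bR^d$ which violate his generalization of Littlewood's conjecture form a countable union of sets of upper box dimension at most $d-1$. We give a short proof. We write a grid as a matrix and show, one row at a time, that the direction of each row is confined to a set of dimension zero. The theorem follows because the directions of the rows determine the matrix up to $d-1$ parameters. As in the original proof, the one deep input is the measure classification of Einsiedler, Katok and Lindenstrauss.
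\end{abstract}

\maketitle
\tableofcontents

\section{Notation and results}

Fix an integer $d\ge2$. We write $X_d$ for the space of unimodular lattices in $\bR^d$, and $Y_d$ for the space of \emph{grids} $y=x+v$, where $x\in X_d$ and $v\in\bR^d$. For $n\in\bZ$ put $ny=x+nv$. Let $N(w)$ be the product of the coordinates of a vector $w$, in any dimension, and let $N(y)=\inf_{w\in y}|N(w)|$. Following \cite{Sh}, we say that a grid $y$ is \emph{L} if
\begin{equation}\label{eq:L}
\inf_{n\ne0}|nN(ny)|=0 .
\end{equation}
A lattice $x$ is \emph{GL} if $x+v$ is L for every $v$, and a vector $v$ is \emph{GL} if $x+v$ is L for every $x$. Littlewood's conjecture says that $\bZ^2$ is GL. The generalized Littlewood conjecture (GLC) of \cite{Sh} says that the set
\[
\cE_d=\{y\in Y_d : y\text{ is not L}\}
\]
is empty. Our purpose is to give a simpler proof of the main result of that paper.

\begin{theorem}[Shapira]\label{thm:main}
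The set $\cE_d$ is a countable union of compact sets of upper box dimension at most $d-1$.
\end{theorem}

Einsiedler, Katok and Lindenstrauss \cite{EKL} bounded the set of exceptions to Littlewood's conjecture by showing that positive dimension inside an unstable leaf produces positive entropy, which their measure classification forbids. Einsiedler and Kleinbock \cite[\S4]{EK} put this argument in a general form. It does not apply directly to Theorem~\ref{thm:main}, because the grids do not lie in a single unstable leaf. Shapira therefore works on a product of two leaves. He distinguishes two cases according to the dimension of a projection, and controls the interaction of the two factors by a long estimate in exponential coordinates \cite[Lemmas 2.3 and 3.2]{Sh}.

We avoid leaves altogether. Suppose that the $i$th rows of two nearby matrices point in different directions. Then the diagonal element which expands the $i$th coordinate and contracts the last one drives the corresponding lattices apart, \emph{whatever the other rows are}. So each row can be treated separately (Proposition~\ref{prop:row}), and the theorem reduces to the inequality $\dim(E\times E')\le\dim E+\dim E'$. We also construct the measure of positive entropy directly. Topological entropy, the variational principle and the semicontinuity of entropy are not needed. The measure classification is quoted, as it is in \cite{Sh}, and we do not simplify its proof.

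The same argument gives the following consequences, which also go back to \cite{Sh}. For $x=\bZ^2$, the second is \cite[Theorem 1.5]{EKL}.

\begin{corollary}\label{cor}
\begin{enumerate}
\item The lattices which are not GL form a countable union of sets of upper box dimension at most $d-1$. So do the vectors which are not GL.
\item For each $x\in X_d$, the vectors $v$ with $x+v\in\cE_d$ form a countable union of sets of upper box dimension zero.
\end{enumerate}
\end{corollary}

\noindent\textbf{Remark}: Several ingredients are borrowed. The passage to bounded orbits in \S\S\ref{sec:matrices}--\ref{sec:link} is from \cite{Sh}, which follows \cite{EKL}. The first exit argument in Step~2 below, and the idea of averaging over a cone, are used in \cite{EKL,EK}. The entropy computation in Step~3 is that of Misiurewicz's proof of the variational principle \cite{M} (see \cite[Theorem 8.6]{W}), with one more average. For Littlewood's conjecture itself, a criterion involving only one of the two numbers was given by Lindenstrauss \cite{L}, and averages of point masses over the cone were studied by Usuki \cite{U}. Our contribution is the reduction to single rows, and the pigeonhole step which allows the two averages to be taken together.

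\section{Preparations}

\subsection{Grids as matrices}\label{sec:matrices}
Let $G=\SL_{d+1}(\bR)$ and $\Ga=\SL_{d+1}(\bZ)$. We identify the coset $g\Ga$ with the lattice $g\bZ^{d+1}\in X_{d+1}$. For a matrix or a vector, $\|\cdot\|$ is the largest absolute value of an entry. The Euclidean length of a vector is denoted by $|\cdot|$.

Let $\ASL_d<G$ be the group of matrices
\begin{equation}\label{eq:block}
g=\begin{pmatrix}\sigma&v\\0&1\end{pmatrix},\qquad \sigma\in\SL_d(\bR),\ v\in\bR^d,
\end{equation}
and put $p(g)=\sigma\bZ^d+v$. The map $p:\ASL_d\to Y_d$ is smooth and onto. In particular it is Lipschitz on compact sets, for any Riemannian metric on $Y_d$.

If $y=p(g)$, then $g\bZ^{d+1}$ consists of the vectors $(w,n)$ with $n\in\bZ$ and $w\in ny$. The infimum in \eqref{eq:L} is therefore the infimum of $|N(gq)|$ over all $q\in\bZ^{d+1}$ with $q_{d+1}\neq0$. For $\ell=1,2,\dots$ let $F_\ell$ be the set of $g\in\ASL_d$ such that $\|g\|\le\ell$ and
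\[
|N(gq)|\ge 1/\ell\qquad\text{for all }q\in\bZ^{d+1}\text{ with }q_{d+1}\ne0 .
\]
These sets are compact, and
\begin{equation}\label{eq:union}
p^{-1}(\cE_d)=\bigcup_{\ell\ge1}F_\ell .
\end{equation}

\subsection{Bounded orbits}\label{sec:link}
Let $A<G$ be the group of positive diagonal matrices $s=\diag(s_1,\dots,s_{d+1})$, and let $A^+$ be the semigroup defined by $s_1,\dots,s_d\ge1$.

\begin{lemma}\label{lem:bounded}
For every $\ell$, the set $A^+F_\ell\Ga$ has compact closure in $X_{d+1}$.
\end{lemma}

\begin{proof}
By Mahler's criterion, it suffices to bound $\|sgq\|$ away from zero for $s\in A^+$, $g\in F_\ell$ and $0\neq q\in\bZ^{d+1}$. If $q_{d+1}\ne0$, then
\[
\|sgq\|^{d+1}\ge|N(sgq)|=|N(gq)|\ge1/\ell .
\]
If $q_{d+1}=0$, then the last coordinate of $gq$ vanishes, so $\|sgq\|\ge\|gq\|$. This is bounded away from zero because $g^{-1}$ is bounded on $F_\ell$.
\end{proof}

\subsection{Dimension and entropy}
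Let $E$ be a relatively compact subset of a metric space, and let $\cS_\epsilon(E)$ be the largest size of an $\epsilon$-separated subset of $E$. The upper box dimension of $E$ is
\[
\dim E=\limsup_{n\to\infty}\frac{\log\cS_{2^{-n}}(E)}{n\log2}.
\]
It does not increase under Lipschitz maps, and it is subadditive under products.

For a probability measure $\nu$ and a finite partition $\cP$, put
\[
H_\nu(\cP)=-\sum_{P\in\cP}\nu(P)\log\nu(P).
\]
This quantity is at most $\log|\cP|$. It is monotone and subadditive in $\cP$, and concave in $\nu$. Given a transformation $a$, write $\cP^m=\bigvee_{k=0}^{m-1}a^{-k}\cP$. If $a$ preserves $\mu$, its entropy $h_\mu(a)$ is the supremum over $\cP$ of $\lim_m\frac1mH_\mu(\cP^m)$. See \cite[Chapter 4]{W}.

We use measure rigidity in the following form. Note that $d+1\ge3$.

\begin{theorem}[{\cite[Theorem 1.3 and Corollary 1.4]{EKL}}]\label{thm:EKL}
If $\mu$ is a compactly supported $A$-invariant probability measure on $X_{d+1}$, then $h_\mu(a)=0$ for every $a\in A$.
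\end{theorem}

The statement in \cite{EKL} is for $A$-ergodic measures. The general case follows because almost every $A$-ergodic component of $\mu$ is compactly supported, and $h_\mu(a)$ is the average of the entropies of $a$ with respect to these components (Jacobs \cite{J}; see also \cite[\S3]{EK}).

\section{The set of exceptions to GLC}

Denote the rows of $g\in G$ by $g_1,\dots,g_{d+1}$, and let $\theta_i(g)=g_i/|g_i|$ be the direction of the $i$th row.

\begin{proposition}\label{prop:row}
Let $F\subset G$ be a compact set such that $A^+F\Ga$ has compact closure. Then $\dim\theta_i(F)=0$ for each $1\le i\le d$.
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:union}, and since $p$ is onto and Lipschitz on compact sets, it suffices to show that $\dim F_\ell\le d-1$. For $g\in F_\ell$ put
\[
\Phi(g)=\bigl(\theta_1(g),\dots,\theta_d(g),\,|g_1|,\dots,|g_{d-1}|\bigr).
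\]
By Lemma~\ref{lem:bounded} and Proposition~\ref{prop:row}, the set $\Phi(F_\ell)$ lies in the product of $d$ sets of dimension zero and a bounded subset of $\bR^{d-1}$. Hence $\dim\Phi(F_\ell)\le d-1$.

The last row of $g$ is $e=(0,\dots,0,1)$ and $\det g=1$, so
\[
|g_d|^{-1}=|g_1|\cdots|g_{d-1}|\,\det\bigl(\theta_1(g),\dots,\theta_d(g),e\bigr).
\]
The right side is a polynomial in $\Phi(g)$, and the left side is bounded away from zero on $F_\ell$. Thus $|g_d|$ is a Lipschitz function of $\Phi(g)$, and so is each row $g_i=|g_i|\theta_i(g)$. Therefore $F_\ell$ is a Lipschitz image of $\Phi(F_\ell)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:row}]
Let $Z$ be the closure of $A^+F\Ga$. It is compact, and $A^+Z\subset Z$. Let $a\in A^+$ have diagonal entries $4$ in place $i$, $1/4$ in place $d+1$, and $1$ elsewhere. Put
\[
Q_n=\{s\in A: 1\le s_1,\dots,s_d\le n\}\subset A^+ .
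\]
Suppose that $\dim\theta_i(F)>0$. We construct an $A$-invariant probability measure $\mu$ on $Z$ with $h_\mu(a)>0$, which contradicts Theorem~\ref{thm:EKL}. The constants implied by $\ll$ and $\gg$ depend only on $F$ and $d$.

\medskip
\noindent\textbf{Step 1: Many nearby matrices.}
There is $\rho>0$ such that $\cS_{2^{-n}}(\theta_i(F))\ge e^{2\rho n}$ for infinitely many $n$. From now on $n$ is a large integer with this property. The bounded set $F$ can be cut into pieces of diameter at most $n^{-d-2}$, the number of pieces being at most polynomial in $n$. By the pigeonhole principle, one piece contains a set $S_n$ of at least $e^{\rho n}$ matrices whose directions $\theta_i$ are pairwise at least $2^{-n}$ apart.

For distinct $g,g'\in S_n$, the matrix $b=g'g^{-1}$ satisfies
\begin{equation}\label{eq:b}
\|b-I\|\ll n^{-d-2},\qquad \max_{j\ne i}|b_{ij}|\gg2^{-n}.
\end{equation}
The first bound holds because $b-I=(g'-g)g^{-1}$. It gives $b_{ii}>0$, so the vector $b_{ii}g_i$ has direction $\theta_i(g)$. Since $g'_i=\sum_jb_{ij}g_j$, the second bound follows from
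\[
2^{-n}\le|\theta_i(g')-\theta_i(g)|\le\frac{2\,|g_i'-b_{ii}g_i|}{|g_i'|}\ll\max_{j\ne i}|b_{ij}| .
\]

\medskip
\noindent\textbf{Step 2: Their orbits separate.}
Let $B_r=\{c\in G:\|c-I\|<r\}$. Since $Z$ is compact and $\Ga$ is discrete, there is $\delta>0$ such that $c\mapsto cz$ is injective on $B_{16\delta}$ for every $z\in Z$. Call a set $P\subset Z$ \emph{small} if $z'\in B_\delta z$ for all $z,z'\in P$. We claim that, for large $n$:
\begin{quote}
If $s\in Q_n$ and $g,g'\in S_n$ are distinct, then for some $0\le k<n$ no small set contains both $a^ksg\Ga$ and $a^ksg'\Ga$.
\end{quote}
Put $c_k=(a^ks)\,b\,(a^ks)^{-1}$, where $b=g'g^{-1}$. Conjugation by $s$ multiplies each entry of a matrix by a factor between $n^{-d-1}$ and $n^{d+1}$. Conjugation by $a$ multiplies each entry by at most $16$, and each off-diagonal entry of row $i$ by at least $4$. So \eqref{eq:b} gives
\[
\|c_0-I\|\ll n^{-1},\qquad \|c_{n-1}-I\|\gg 2^{n}n^{-d-1}.
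\]
For large $n$ we thus have $c_0\in B_\delta$ and $c_{n-1}\notin B_\delta$. Let $k$ be the first index with $c_k\notin B_\delta$. Then $c_k\in B_{16\delta}$. With $z=a^ksg\Ga\in Z$, injectivity gives $a^ksg'\Ga=c_kz\notin B_\delta z$, as claimed.

\medskip
\noindent\textbf{Step 3: Averaging.}
Let $\nu_n$ be the uniform probability measure on the points $g\Ga$, $g\in S_n$, which are distinct by Step~2. Let $ds$ be Haar measure on $A$, normalized to give $Q_n$ mass one, and put
\[
\mu_n=\frac1n\sum_{k=0}^{n-1}\int_{Q_n}(a^ks)_*\nu_n\,ds .
\]
These are probability measures on $Z$. Along a subsequence, they converge weak-$*$ to a probability measure $\mu$ on $Z$. In logarithmic coordinates $Q_n$ is a cube of side $\log n$. Hence $t_*\mu_n-\mu_n\to0$ in total variation for each $t\in A$, and $\mu$ is $A$-invariant.

Every point of $Z$ is the center of a small open ball in $Z$ whose boundary is $\mu$-null. From a finite cover by such balls we obtain a finite partition $\cP$ of $Z$ into small sets with $\mu$-null boundaries. Form $\cP^m$ with respect to $a:Z\to Z$. By Step~2, for every $s\in Q_n$ the points $sg\Ga$, $g\in S_n$, lie in distinct atoms of $\cP^n$. Thus
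\[
H_{s_*\nu_n}(\cP^n)=\log|S_n|\ge\rho n .
\]

Fix integers $0\le r<m$. The set $\{0,\dots,n-1\}$ is covered by its first $r$ elements together with the blocks $\{k,\dots,k+m-1\}$, where $0\le k<n$ and $k\equiv r \pmod m$. By subadditivity,
\[
\rho n\le m\log|\cP|+\sum_{\substack{0\le k<n\\ k\equiv r\ (\mathrm{mod}\ m)}}H_{(a^ks)_*\nu_n}(\cP^m).
\]
Averaging over $r$ and over $s\in Q_n$, and using concavity, we get
\[
\rho n\le m\log|\cP|+\frac nm\,H_{\mu_n}(\cP^m).
\]
The atoms of $\cP^m$ have $\mu$-null boundaries, because $a$ is continuous and preserves $\mu$. So we may divide by $n$ and pass to the limit, obtaining $\rho\le\frac1mH_\mu(\cP^m)$. As $m$ is arbitrary, $h_\mu(a)\ge\rho>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Write $g$ as in \eqref{eq:block}. By \eqref{eq:union}, the two sets in (1) are the images of $\bigcup_\ell F_\ell$ under the smooth maps $g\mapsto\sigma\bZ^d$ and $g\mapsto v$. We have shown that $\dim F_\ell\le d-1$, so (1) follows.

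For (2), fix $\sigma$ with $x=\sigma\bZ^d$, and consider the matrices $g\in F_\ell$ with this upper left block. Their rows are $g_i=(\sigma_i,v_i)$ for $1\le i\le d$. If $\theta_i(g)=(\theta',\theta'')\in\bR^d\times\bR$, then $v_i=|\sigma_i|\,\theta''/|\theta'|$, and $|\theta'|$ is bounded away from zero. Hence $v$ is a Lipschitz function of $(\theta_1(g),\dots,\theta_d(g))$. This tuple ranges over a set of dimension zero by Lemma~\ref{lem:bounded} and Proposition~\ref{prop:row}. Taking the union over $\ell$ gives (2).
\end{proof}

\end{document}
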